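\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[1]{\|#1\|_{\mathrm C}}
\newcommand{\Rthc}{\mathsf{R}_{\mathrm{THC}}}
\newcommand{\Rmat}{\mathsf{R}_{\mathrm{mat}}}
\newcommand{\amax}{a_{\max}}

\title{Sharp Rank Bounds and a Fast Exchange Algorithm for\\
Electron Repulsion Integrals in Arbitrary Gaussian Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cholesky decomposition, density fitting and tensor hypercontraction (THC)
compress the $N^4$ electron repulsion integrals of a basis of $N$ orbitals.
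Their usefulness, in classical and in quantum algorithms, rests on the
empirical observation that the required rank is nearly linear in $N$, even
when the basis is enlarged on a fixed molecule. We prove this for every
Gaussian basis of bounded angular momentum, with no assumption on the centers
or the exponents. At accuracy $\eps$, with $L=\log(1/\eps)$, the THC rank is
$O(N(L/\log L)^3)$. It is $O(NL^{3/2})$ if the exponents lie within a bounded
ratio. Both bounds are attained, already by the ordinary matrix rank. The first
bound also applies to the number of steps of the pivoted Cholesky algorithm.
Finally, we give an algorithm that forms the Coulomb and exchange matrices of an
arbitrary density matrix in $O(N^2L^{10})$ operations, which is optimal up to
the logarithmic factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Most molecular electronic structure calculations expand the orbitals in
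Gaussian basis functions $\phi_1,\dots,\phi_N$. Such bases are compact and their
integrals have closed forms. Their drawback is that the Coulomb interaction
becomes a tensor with four indices,
\begin{equation}\label{eq:eri}
 V_{pqrs}=\iint\frac{\phi_p(x)\phi_q(x)\,\phi_r(y)\phi_s(y)}{|x-y|}\,dx\,dy ,
\end{equation}
whose entries are the \emph{electron repulsion integrals}. For example, each
iteration of a Hartree--Fock calculation takes a density matrix
$D\in\R^{N\times N}$ and forms the Coulomb and exchange matrices
\begin{equation}\label{eq:jk}
 J_{pq}=\sum_{r,s}V_{pqrs}D_{rs},\qquad K_{pr}=\sum_{q,s}V_{pqrs}D_{qs}.
\end{equation}
Input and output have size $N^2$, but direct evaluation takes $N^4$ operations.

The standard remedy is compression. Density fitting~\cite{whitten} and Cholesky
decomposition~\cite{beebe} replace the $N^2\times N^2$ matrix $(V_{pq,rs})$ by
one of low rank. Tensor hypercontraction~\cite{hohenstein} also separates $p$
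from $q$:
\begin{equation}\label{eq:thc}
 V_{pqrs}\approx\tilde V_{pqrs}
 =\sum_{\mu,\nu=1}^M X_{p\mu}X_{q\mu}\,\zeta_{\mu\nu}\,X_{r\nu}X_{s\nu}.
\end{equation}
Computations consistently find that a rank nearly proportional to $N$ is
enough~\cite{luying,peng}. This observation has become a hypothesis in
complexity estimates. In particular, the $\tilde O(N)$ Toffoli count for block
encoding a molecular Hamiltonian in~\cite{lee} relies on $M$ being $N$ times a
polylogarithmic factor, which is supported by numerical evidence.

One case is easy. If atoms are added at a fixed density, with a fixed basis on
each, then only $O(N)$ products $\phi_p\phi_q$ exceed a fixed threshold. This is
the principle of integral screening~\cite{haser}. Its constant, however, grows
with the number of functions that overlap at a point. When the basis is enlarged
on a fixed molecule, a positive fraction of the $N^2$ products can be
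significant, and screening gives no asymptotic gain. For that regime, rank
bounds are known for special families. Polynomial bases have exact
factorizations of linear rank~\cite{parrish}, and products of the first $N$
eigenfunctions of an elliptic operator have nearly linear numerical
rank~\cite{lustein,lss}. These results do not cover Gaussians with many centers
and exponents. We are not aware of any earlier nearly linear bound that is
uniform over Gaussian bases. Nor does linear rank hold for every format: it fails
for the canonical polyadic decomposition of~\eqref{eq:eri}~\cite{oszmian}.

The situation for~\eqref{eq:jk} is similar. The continuous fast multipole
method~\cite{white} accelerates $J$ by exploiting spatial separation. Linear
scaling methods for $K$ also need a sparse density matrix~\cite{link}. Grid-based
and THC methods~\cite{friesner,luying} handle a dense $D$ with dense matrix
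products, and their accuracy depends on the empirical choice of grid or rank.

This paper proves the nearly linear rank hypothesis for Gaussian bases and
determines the worst-case dependence on the accuracy. With $L=\log(1/\eps)$, the
results are as follows.
\begin{itemize}
\item Every basis has a factorization~\eqref{eq:thc} with
 $M=O(N(L/\log L)^3)$. If the exponents lie within a bounded ratio, then
 $M=O(NL^{3/2})$ (Theorem~\ref{thm:rank}).
\item Both bounds are sharp, even for matrix rank, whenever
 $L^3\le N\le\eps^{-1/4}$ and $\eps$ is small (Theorem~\ref{thm:lower}).
\item The first bound carries over to pivoted Cholesky decomposition and to
 orthonormal orbitals (Corollaries~\ref{cor:chol} and~\ref{cor:orth}).
\item The matrices~\eqref{eq:jk} can be formed in $O(N^2L^{10})$ operations
 for every basis and every $D$ (Theorem~\ref{thm:fock}).
\end{itemize}

Several ingredients have precedents. Assigning a product of Gaussians to a grid
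that matches its width is the multigrid device of Gaussian and plane wave
codes~\cite{quickstep}. Multigrid and adaptive versions of real-space THC appear
in~\cite{smyser,zhu}. Fast multipole methods for extended charges~\cite{white}
and extended targets~\cite{wala} likewise treat an object according to its size.
As in~\cite{wala}, we use Cauchy's estimate to control a local expansion over the
whole extent of the object it serves. Our sampling kernel is the
Laguerre--Gaussian kernel of Maz'ya and Schmidt~\cite{mazya}. The sparse
factorization in Section~\ref{sec:fast} is a fast Gauss
transform~\cite{fgt,strain}. All estimates that we need are proved below, except
for the Hardy--Littlewood--Sobolev inequality.

\section{Overview and Motivation}\label{sec:overview}

We first fix the class of bases and the measure of error. We then reduce the
problem to the approximation of the \emph{pair densities} $\phi_p\phi_q$ and
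explain where the two rank bounds come from.

\subsection{Gaussian Bases and Their Ranks}

Fix an integer $\ell\ge0$. A \emph{Gaussian basis} is any list of $N$ functions
\[
 \phi_p(x)=a_p^{3/4}\,P_p\bigl(a_p^{1/2}(x-c_p)\bigr)\,e^{-a_p|x-c_p|^2},
 \qquad \|\phi_p\|_{L^2(\R^3)}=1,
\]
where $a_p>0$, $c_p\in\R^3$, and $P_p$ is a real polynomial of degree at most
$\ell$. Thus $N$ counts primitive functions. Contracted functions are covered by
Corollary~\ref{cor:orth}. We write $\amax=\max_pa_p$. Unless stated otherwise,
$C$, $c$ and the constants in $O(\cdot)$ are positive and depend only on $\ell$.

The integral $V_{pppp}$ is of order $a_p^{1/2}$, so we put
$\sigma_{pq}=(a_pa_q)^{1/8}$. We say that $\tilde V$ has \emph{accuracy} $\eps$
if
\begin{equation}\label{eq:accuracy}
 |V_{pqrs}-\tilde V_{pqrs}|\le\eps\,\sigma_{pq}\sigma_{rs}
 \qquad\text{for all }p,q,r,s.
\end{equation}
This condition does not depend on the unit of length, and it implies an absolute
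error of at most $\eps\amax^{1/2}$. Throughout, $L=\log(1/\eps)\ge3$.

Let $\Rthc(\eps)$ be the least $M$ for which a tensor of the
form~\eqref{eq:thc} has accuracy $\eps$. Let $\Rmat(\eps)$ be the least rank of
an $N^2\times N^2$ matrix of accuracy $\eps$. Then $\Rmat\le\Rthc$, and $\Rmat$
is a lower bound for the size of every Cholesky or density fitting
approximation of accuracy $\eps$.

\subsection{Fitting the Pair Densities}

The matrix $V$ is the Gram matrix of the pair densities in the Coulomb inner
product. With $\hat f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$, the
corresponding norm is
\[
 \cn f^2=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy
 =\frac1{2\pi^2}\int\frac{|\hat f(\omega)|^2}{|\omega|^2}\,d\omega .
\]

\begin{definition}[Separable fit]
A \emph{separable fit} of size $M$ and error $\delta$ consists of a matrix
$X\in\R^{N\times M}$ and real functions $\xi_1,\dots,\xi_M$ such that
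\[
 \Bigl\|\phi_p\phi_q-\sum_{\mu=1}^MX_{p\mu}X_{q\mu}\,\xi_\mu\Bigr\|_{\mathrm C}
 \le\delta\,\sigma_{pq}\qquad\text{for all }p,q.
\]
\end{definition}

We show in~\eqref{eq:size} that $\cn{\phi_p\phi_q}\le C\sigma_{pq}$. By the
Cauchy--Schwarz inequality, a separable fit with $\delta\le1$ therefore gives a
factorization~\eqref{eq:thc} of accuracy $C\delta$, with the positive
semidefinite core
\begin{equation}\label{eq:core}
 \zeta_{\mu\nu}=\langle\xi_\mu,\xi_\nu\rangle_{\mathrm C}.
\end{equation}

It is convenient to allow terms of the form $(u_pv_q+v_pu_q)\,\xi$ with
$u,v\in\R^N$. Each costs two indices $\mu$, because
\begin{equation}\label{eq:polar}
 u_pv_q+v_pu_q=\tfrac12(u+v)_p(u+v)_q-\tfrac12(u-v)_p(u-v)_q .
\end{equation}
If $u$ and $v$ are supported on disjoint sets $A$ and $B$, such a term affects
only the pairs with one member in $A$ and the other in $B$. We may therefore fit
different groups of pairs independently.

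\subsection{The Two Regimes}

A pair density is confined to the neighborhood of its narrower factor. We charge
the cost of fitting it to that factor.

Suppose first that the other factor is much wider. It can then be replaced by a
Taylor polynomial about the center of the narrow factor. If the widths differ by
a power of $L$, each further degree gains a power of $L$, so degree
$O(L/\log L)$ is enough. One set of $O((L/\log L)^3)$ monomials serves all wide
partners of a given function, however many there are.

Suppose next that the widths are comparable. Up to an error $e^{-L}$, the product
has radius $O(\sqrt L)$ and bandwidth $O(\sqrt L)$ in units of its width. It is
thus determined by $O(L^3)$ samples. A cluster of $k$ functions can either share
these samples or list its $k^2$ products individually. The better choice costs
$\min(k^2,L^3)\le kL^{3/2}$. Using the same trade-off up to a width ratio of
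$\sqrt L$ closes the gap between the two regimes.

\section{Analysis of Pair Densities with Varying Widths}\label{sec:analysis}

\subsection{Analytical Preliminaries}

The normalization bounds the coefficients of $P_p$ by a constant. Hence
$|P_p(w)|\le Ce^{|w|^2/2}$ on $\mathbb C^3$, and the entire extension of
$\phi_p$ satisfies
\begin{equation}\label{eq:growth}
 |\phi_p(x+iy)|\le Ca_p^{3/4}\exp\bigl(-\tfrac12a_p|x-c_p|^2+2a_p|y|^2\bigr),
 \qquad x,y\in\R^3 .
\end{equation}
The Hardy--Littlewood--Sobolev inequality~\cite[Theorem~4.3]{liebloss} states
that $\cn f\le C\|f\|_{L^{6/5}}$. It gives
\begin{equation}\label{eq:size}
 \cn{\phi_p\phi_q}\le C\|\phi_q\|_{L^\infty}\|\phi_p\|_{L^{6/5}}
 \le Ca_q^{3/4}a_p^{-1/2}=C\sigma_{pq}\,(a_q/a_p)^{5/8}.
\end{equation}
Taking $a_q\le a_p$ shows that $\cn{\phi_p\phi_q}\le C\sigma_{pq}$ for every
pair.

The \emph{level} of $\phi_p$ is the integer $j(p)$ with
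$4^{j(p)-1}<a_p\le4^{j(p)}$. The dilation
$\phi(x)\mapsto\lambda^{3/2}\phi(\lambda x)$ multiplies all exponents by
$\lambda^2$. It multiplies both $\cn{\phi_p\phi_q}$ and $\sigma_{pq}$ by
$\lambda^{1/2}$. In the proofs we may thus normalize one exponent to be $1$, or
one level to be $0$.

Fix an integer $n\ge64$, which will be proportional to $L$. Let
$g_\beta(x)=(4\pi\beta)^{-3/2}e^{-|x|^2/(4\beta)}$ be the heat kernel. For each
level $j$, define a lattice and a sampling kernel by
\begin{equation}\label{eq:kernel}
 h_j=\frac{2^{-j}}{\sqrt n},\qquad \Lambda_j=h_j\Z^3,\qquad
 \chi_j=\sum_{i=0}^{n-1}\frac{(-4^{-j}\Delta)^i}{i!}\,g_{4^{-j}} .
\end{equation}
Then $\chi_j(x)=8^j\chi_0(2^jx)$. Moreover
$\hat\chi_0(\omega)=e^{-|\omega|^2}\sum_{i<n}|\omega|^{2i}/i!$ is the probability
that a Poisson variable $Y$ of mean $|\omega|^2$ is less than $n$. Markov's
inequality, applied to $(33/32)^Y$ and to $2^{-Y}$, yields
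\begin{equation}\label{eq:filter}
 0\le1-\hat\chi_0(\omega)\le(32/33)^ne^{|\omega|^2/32},\qquad
 0\le\hat\chi_0(\omega)\le2^ne^{-|\omega|^2/2}.
\end{equation}
The second bound, together with $\hat\chi_0\le1$, gives
$\cn{\chi_0}\le Cn^{1/4}$.

\subsection{Error Estimates for a Single Pair}

\begin{lemma}[Dropping a pair with distant centers]\label{lem:drop}
Suppose that $j(p)\ge j(q)=i$ and $|c_p-c_q|\ge\sqrt n\,2^{-i}$. Then
$\cn{\phi_p\phi_q}\le Ce^{-n/32}\sigma_{pq}$.
\end{lemma}

\begin{proof}
Both exponents exceed $4^{i-1}$, so for every $x$
\[
 \tfrac14a_p|x-c_p|^2+\tfrac12a_q|x-c_q|^2
 \ge\tfrac18\,4^{i-1}|c_p-c_q|^2\ge n/32 .
\]
By~\eqref{eq:growth},
$|\phi_p\phi_q|\le Ce^{-n/32}(a_pa_q)^{3/4}e^{-a_p|x-c_p|^2/4}$. Take the
$L^{6/5}$ norm as in~\eqref{eq:size}, and use $a_q\le4a_p$.
\end{proof}

\begin{lemma}[Expanding a wide factor about a narrow one]\label{lem:taylor}
Suppose that $a_q\le a_p/32$. Let $T_m$ be the Taylor polynomial of $\phi_q$ at
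$c_p$, with the terms of total degree less than $m$. Then
\[
 \cn{\phi_p(\phi_q-T_m)}\le C\sigma_{pq}\,(8a_q/a_p)^{m/2}.
\]
\end{lemma}

\begin{proof}
Normalize $a_p=1$ and $c_p=0$, and write $b=a_q$. Fix $x\in\R^3$, and consider
the entire function $w\mapsto\phi_q(wx)$ on the circle
$|w|=\varrho:=(8b)^{-1/2}\ge2$. By~\eqref{eq:growth}, it is bounded there by
$Cb^{3/4}e^{|x|^2/4}$. The sum of its first $m$ Taylor terms at $w=1$ is
$T_m(x)$. Cauchy's estimate bounds the remaining terms and gives
\[
 |\phi_q(x)-T_m(x)|\le Cb^{3/4}\varrho^{-m}e^{|x|^2/4}.
\]
Multiply by $|\phi_p(x)|\le Ce^{-|x|^2/2}$ and take the $L^{6/5}$ norm. The claim
follows because $b^{3/4}\le b^{1/8}=\sigma_{pq}$.
\end{proof}

\begin{lemma}[Sampling at the level of the narrower factor]\label{lem:sample}
Suppose that $j=j(p)\ge j(q)$. Let $S\subset\Lambda_j$ contain every lattice
point within distance $\sqrt n\,2^{-j}$ of $c_p$. Then
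\[
 \Bigl\|\phi_p\phi_q-h_j^3\sum_{x\in S}\phi_p(x)\phi_q(x)\,
 \chi_j(\cdot-x)\Bigr\|_{\mathrm C}\le Ce^{-cn}\sigma_{pq}.
\]
\end{lemma}

\begin{proof}
Normalize $j=0$, so that $1/4<a_p\le1$ and $a_q\le1$. Put $f=\phi_p\phi_q$ and
$\sigma=\sigma_{pq}$. Since $a_q^{3/4}\le C\sigma$, the bound~\eqref{eq:growth}
gives
\begin{equation}\label{eq:fgrowth}
 |f(x+iy)|\le C\sigma\,e^{-|x-c_p|^2/8+4|y|^2}.
\end{equation}
Shifting the contour of the Fourier integral to $y=-\omega/8$ shows that
$|\hat f(\omega)|\le C\sigma e^{-|\omega|^2/16}$.

First take $S=\Lambda_0$, and let $f_0$ be the resulting approximation. By
Poisson summation,
\[
 \hat f(\omega)-\hat f_0(\omega)=(1-\hat\chi_0(\omega))\hat f(\omega)
 -\hat\chi_0(\omega)\sum_{z\in\Z^3\setminus\{0\}}\hat f(\omega+2\pi\sqrt n\,z).
\]
By~\eqref{eq:filter}, the first term has modulus at most
$C\sigma(32/33)^ne^{-|\omega|^2/32}$. For the second, use
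$|\omega+v|^2\ge\frac12|v|^2-|\omega|^2$ to obtain the bound
\[
 C\sigma\,e^{-7|\omega|^2/16}\;2^n\sum_{z\ne0}e^{-\pi^2n|z|^2/8}
 \le C\sigma\,e^{-7|\omega|^2/16}e^{-n/2}.
\]
Here we used $\pi^2/8-\log2>1/2$. The function $|\omega|^{-2}$ is locally
integrable on $\R^3$, so $\cn{f-f_0}\le Ce^{-cn}\sigma$.

For general $S$, the omitted points satisfy $|x-c_p|>\sqrt n$.
By~\eqref{eq:fgrowth}, their total contribution has norm at most
\[
 C\sigma\,\cn{\chi_0}\,e^{-n/16}\;h_0^3\sum_{x\in\Lambda_0}e^{-|x-c_p|^2/16}
 \le Cn^{1/4}e^{-n/16}\sigma. \qedhere
\]
\end{proof}

\section{The Factorization Algorithms}\label{sec:algorithm}

We give two factorizations. The first has the optimal rank. The second has a
slightly larger rank, but its factor $X$ can be applied in nearly linear time.

\subsection{Choice of Parameters}

Set
\[
 n=\max\{64,\lceil C_1L\rceil\},\qquad t=\lceil\log_4n\rceil,\qquad
 m=\lceil4n/\log n\rceil .
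\]
Every error below has the form $Ce^{-cn}$. We choose the constant $C_1$ so large
that the resulting accuracy is $\eps$.

\subsection{Interaction Lists}

\begin{definition}[Taylor list]
The \emph{Taylor list} of $p$ is $W_p=\{q:j(q)<j(p)-t\}$.
\end{definition}

\begin{definition}[Blocks]
For each level $i$, partition $\R^3$ into half-open cubes of side
$\sqrt n\,2^{-i}$. Let $i\le j\le i+t$, and let $Q,Q'$ be cubes of the partition
for level $i$ whose closures meet. They define the \emph{block} $(A,B)$ with
\[
 A=\{p:j(p)=j,\ c_p\in Q\},\qquad B=\{q:j(q)=i,\ c_q\in Q'\}.
\]
If $i=j$, we keep only one of the two orderings of $Q$ and $Q'$. We discard
blocks in which $A$ or $B$ is empty. The \emph{sample set} $S$ of the block
consists of the points of $\Lambda_j$ within $\ell^\infty$ distance
$\sqrt n\,2^{-j}$ of $Q$.
\end{definition}

In a block, $A$ and $B$ are equal or disjoint, and
\begin{equation}\label{eq:samples}
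 |S|\le(4n\,2^{j-i})^3 .
\end{equation}
Each unordered pair $\{p,q\}$, including the case $p=q$, is of exactly one of
three kinds:
\begin{enumerate}
\item[(i)] one member is in the Taylor list of the other;
\item[(ii)] the pair is formed from $A$ and $B$ in exactly one block;
\item[(iii)] the levels differ by at most $t$ and the centers lie in cubes whose
 closures do not meet, so that Lemma~\ref{lem:drop} applies.
\end{enumerate}

\subsection{Formal Statement of the Factorization}

Let $e_p$ denote the $p$-th coordinate vector. To \emph{add $(u,v,\xi)$} means to
include the term $(u_pv_q+v_pu_q)\xi$ in the fit, by means of~\eqref{eq:polar}.

\medskip
\noindent\emph{Stage 1: Taylor lists.} For each $p$ with $W_p\neq\emptyset$ and
each multi-index $|\alpha|<m$, add $(e_p,v,\xi)$, where
\[
 v_q=\mathbf 1_{W_p}(q)\,\frac{\partial^\alpha\phi_q(c_p)}{\alpha!},\qquad
 \xi(x)=(x-c_p)^\alpha\phi_p(x).
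\]

\noindent\emph{Stage 2: Small blocks.} For each block with $|A||B|\le|S|$ and
each unordered pair $\{p,q\}$ formed from it, add $(e_p,e_q,\phi_p\phi_q)$. Halve
the last entry if $p=q$.

\medskip
\noindent\emph{Stage 3: Large blocks.} For each remaining block and each
$x\in S$, add $(u,v,\xi)$, where
\[
 u_p=\mathbf 1_A(p)\phi_p(x),\qquad v_q=\mathbf 1_B(q)\phi_q(x),\qquad
 \xi=h_j^3\chi_j(\cdot-x).
\]
Halve $\xi$ if $A=B$.

\medskip
\noindent\emph{Stage 4: Core.} Define $\zeta$ by~\eqref{eq:core}.

\subsection{Accuracy and Rank}

\begin{theorem}\label{thm:rank}
Every Gaussian basis has a separable fit of error $\eps$, and a
factorization~\eqref{eq:thc} of accuracy $\eps$ with positive semidefinite
$\zeta$, both of size
\[
 M\le CN\Bigl(\frac{L}{\log L}\Bigr)^3 .
\]
If all ratios $a_p/a_q$ are at most $\Theta$, one may take $M\le C'NL^{3/2}$,
where $C'$ depends only on $\ell$ and $\Theta$.
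\end{theorem}

\begin{proof}
Each pair receives terms only from its own Taylor list or block. If $q\in W_p$,
then $a_q/a_p\le4^{-t}\le1/n$. Lemma~\ref{lem:taylor} bounds the error of this
pair by
\[
 C\sigma_{pq}(8/n)^{m/2}\le C\sigma_{pq}\,n^{-m/4}\le Ce^{-n}\sigma_{pq}.
\]
Stage~2 is exact. Stage~3 is covered by Lemma~\ref{lem:sample}, and the pairs of
kind~(iii) by Lemma~\ref{lem:drop}. So the fit has error $Ce^{-cn}$, as required.

Stage~1 uses at most $2Nm^3$ indices. A block uses at most
\[
 2\min\{|A||B|,|S|\}\le2\sqrt{|A||B||S|}\le(|A|+|B|)\,|S|^{1/2}
\]
indices. A given function belongs to $A$ for at most $27(t+1)$ blocks, and
likewise to $B$. Since $2^t\le2\sqrt n$, the bound~\eqref{eq:samples} gives
$|S|^{1/2}\le Cn^{9/4}$. Altogether
\[
 M\le2Nm^3+CN(t+1)\,n^{9/4}\le CN(n/\log n)^3 .
\]

If the ratios of exponents are at most $\Theta$, then levels differ by at most
$t_0=\lceil\log_4\Theta\rceil+1$. Increase $n$, if necessary, to $4^{t_0}$. Then
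all Taylor lists are empty, each function occurs at most $54(t_0+1)$ times in the
blocks, and $|S|^{1/2}\le(4n2^{t_0})^{3/2}$. This proves the second bound.
\end{proof}

\begin{remark}
The same fit serves every even interaction kernel whose Fourier transform is
bounded in modulus by $4\pi/|\omega|^2$. This includes the Yukawa kernel and both
parts of the usual range separation by the error function. Only $\zeta$ changes.
\end{remark}

The Cholesky algorithm used in practice does not know the fit above. At each
step it pivots on the largest remaining diagonal entry of $V$, and it stops when
that entry falls below a threshold. It nevertheless achieves the same bound. The
argument is the determinant comparison of DeVore, Petrova and
Wojtaszczyk~\cite{dpw}.

\begin{corollary}[Pivoted Cholesky]\label{cor:chol}
With threshold $\eps\amax^{1/2}$, the pivoted Cholesky decomposition of $V$ stops
after $O(N(L/\log L)^3)$ steps.
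\end{corollary}

\begin{proof}
Take a separable fit of error $\delta$ and size $M$, and suppose that the
algorithm makes $2M$ steps. Its pivots satisfy $d_1\ge\dots\ge d_{2M}$, and their
product is the Gram determinant of the $2M$ selected pair densities.

These densities have norm at most $C\amax^{1/4}$, so the eigenvalues of their
Gram matrix sum to at most $2MC^2\amax^{1/2}$. They also lie within
$\delta\amax^{1/4}$ of a space of dimension at most $M$, so the $M$ smallest
eigenvalues sum to at most $2M\delta^2\amax^{1/2}$. Apply the inequality of
arithmetic and geometric means to each half of the spectrum:
\[
 d_{2M}^{\,2M}\le\bigl(2C^2\amax^{1/2}\bigr)^M\bigl(2\delta^2\amax^{1/2}\bigr)^M .
\]
Thus $d_{2M}\le2C\delta\amax^{1/2}$, which is below the threshold if
$\delta=\eps/(4C)$. Theorem~\ref{thm:rank} bounds $M$.
\end{proof}

For second-quantized algorithms, the relevant error is that of the two-electron
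operator
\[
 H(V)=\tfrac12\sum_{\tau,\tau'\in\{\uparrow,\downarrow\}}\sum_{p,q,r,s}
 V_{pqrs}\,b^\dagger_{p\tau}b^\dagger_{r\tau'}b_{s\tau'}b_{q\tau},
\]
where the $b_{p\tau}$ are fermionic annihilation operators for orthonormal
orbitals.

\begin{corollary}[Contracted and orthonormal orbitals]\label{cor:orth}
Let $\psi_k=\sum_pU_{kp}\phi_p$ be real linear combinations of a Gaussian basis,
and let $\Gamma=\max_k\sum_p|U_{kp}|$. Their integrals $V^\psi$ have a
factorization $\tilde V^\psi$ of the form~\eqref{eq:thc}, of size
$O(N(L/\log L)^3)$, with entrywise error at most $\eps\Gamma^4\amax^{1/2}$.

In particular, suppose that the $\psi_k$ are orthonormal, and that the overlap
matrix of the $\phi_p$ has least eigenvalue $1/\kappa>0$. For any $\eta>0$, one
obtains $\|H(V^\psi)-H(\tilde V^\psi)\|\le\eta$ on the whole Fock space by taking
\[
 L=\max\bigl\{3,\ \log\bigl(2N^6\kappa^2\amax^{1/2}/\eta\bigr)\bigr\}.
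\]
\end{corollary}

\begin{proof}
Replace $X$ by $UX$ and sum~\eqref{eq:accuracy} over the four indices. In the
orthonormal case there are at most $N$ orbitals, and $\sum_pU_{kp}^2\le\kappa$,
so $\Gamma^2\le N\kappa$. Each of the at most $4N^4$ operator monomials in $H$
has norm at most $1$. The error is therefore at most
$2N^4\cdot\eps N^2\kappa^2\amax^{1/2}$.
\end{proof}

\subsection{Fast Coulomb and Exchange Matrices}\label{sec:fast}

For a tensor of the form~\eqref{eq:thc}, the contractions~\eqref{eq:jk} are
\begin{equation}\label{eq:jkthc}
 \tilde J=X\operatorname{diag}(\zeta w)X^{T},\qquad
 \tilde K=X(\zeta\circ Z)X^{T},\qquad\text{where }
 Z=X^{T}DX,\quad w_\mu=Z_{\mu\mu},
\end{equation}
and $\circ$ is the entrywise product. A small rank alone still leaves dense
matrix products. We now construct an $X$ that is a product of two sparse
matrices.

A \emph{box of level $i$} is a half-open dyadic cube of side $2^{-i}$. Let
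$\Omega_q$ be the union of the boxes of level $i=j(q)$ that meet the closed ball
of radius $\sqrt n\,2^{-i}$ about $c_q$. There are $O(n^{3/2})$ of them. On each,
let $\tilde\phi_q$ be the Taylor polynomial of $\phi_q$ of degree less than $n$
about the center of the box. Outside $\Omega_q$, let $\tilde\phi_q=0$.

\begin{lemma}[Local expansions on boxes]\label{lem:boxes}
We have $|\tilde\phi_q-\phi_q|\le Ca_q^{3/4}e^{-cn}$ everywhere.
\end{lemma}

\begin{proof}
Normalize $j(q)=0$. Outside $\Omega_q$, the bound~\eqref{eq:growth} gives
$|\phi_q|\le Ce^{-n/8}$. If $x$ lies in a box with center $z$, then $|x-z|<1$, so
$\phi_q(z+w(x-z))$ is bounded by a constant on $|w|=2$. By Cauchy's estimate, the
Taylor remainder at $w=1$ is at most $C2^{-n}$.
\end{proof}

Let $G_j$ be the set of points of $\Lambda_j$ that lie in $\Omega_p$ for some $p$
of level $j$. Each $p$ contributes $O(n^3)$ points. For every level $j$ and every
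$x\in G_j$, introduce two indices $(j,x,\pm)$, and set
\begin{equation}\label{eq:fastfit}
\begin{aligned}
 X_{q,(j,x,+)}&=\tilde\phi_q(x)\,\mathbf 1[\,j-n\le j(q)\le j\,],\\
 X_{q,(j,x,-)}&=\tilde\phi_q(x)\,\mathbf 1[\,j-n\le j(q)<j\,],
\end{aligned}
 \qquad \xi_{(j,x,\pm)}=\pm h_j^3\,\chi_j(\cdot-x).
\end{equation}

\begin{lemma}[Accuracy of the multilevel fit]\label{lem:fastfit}
The data~\eqref{eq:fastfit} form a separable fit of size $O(Nn^3)$ and error
$Ce^{-cn}$.
\end{lemma}

\begin{proof}
Let $j(p)\ge j(q)$. The two indices $(j,x,\pm)$ contribute to this pair only if
both levels lie in $[j-n,j]$. If both levels are less than $j$, their
contributions cancel exactly. So only $j=j(p)$ can contribute.

If $j(p)-j(q)>n$, the fit is zero. In this case $a_q/a_p\le4^{-n}$,
and~\eqref{eq:size} gives the claim. Otherwise the fit is
\[
 h_j^3\sum_{x\in S}\tilde\phi_p(x)\tilde\phi_q(x)\chi_j(\cdot-x),
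 \qquad S=\Lambda_j\cap\Omega_p,\quad j=j(p).
\]
Normalize $j=0$. Then $h_0^3|S|\le Cn^{3/2}$. By Lemma~\ref{lem:boxes}, removing
the tildes changes the sum by at most
$Cn^{3/2}\cn{\chi_0}\,a_q^{3/4}e^{-cn}$ in norm. This has the required form after
decreasing $c$. Lemma~\ref{lem:sample} applies to the sum without tildes.
\end{proof}

\subsection{Complexity}

We count operations on real numbers. Arithmetic, comparisons, the floor function,
and evaluations of $\sqrt{\cdot}$, $\exp$, $\log$ and $\operatorname{erf}$ have
unit cost. Table~\ref{tab:cost} summarizes the costs, which are justified in the
proof below.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Task & Operations\\
\midrule
Find and match boxes and lattice points & $O(Nn^4\log(Nn))$\\
Form the sparse factors of $X$ & $O(Nn^7)$\\
Form the core $\zeta$ & $O(N^2n^8)$\\
Apply $X$ or $X^T$ to $O(Nn^3)$ vectors & $O(N^2n^{10})$\\
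\bottomrule
\end{tabular}
\caption{Cost of forming the Coulomb and exchange matrices, with $n=O(L)$.}
\label{tab:cost}
\end{table}

\begin{theorem}\label{thm:fock}
Given a Gaussian basis, a matrix $D\in\R^{N\times N}$ and $\eps$, a deterministic
algorithm computes, in $O(N^2L^{10})$ operations, the
contractions~\eqref{eq:jk} of $D$ with a tensor of accuracy $\eps$. In
particular, every entry of $J$ and $K$ is obtained with error at most
$\eps\amax^{1/2}\sum_{r,s}|D_{rs}|$.
\end{theorem}

\begin{proof}
We evaluate~\eqref{eq:jkthc} for the fit of Lemma~\ref{lem:fastfit}, whose size
is $M=O(Nn^3)$.

\emph{Sparse factors.} Call a box \emph{active} if it is one of the boxes that
make up some $\Omega_q$. We have $X=TE$, where the inner index runs over pairs
$(b,\alpha)$ of an active box $b$ and a multi-index $|\alpha|<n$.

Row $q$ of $T$ holds the Taylor coefficients of $\phi_q$ on the boxes of
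$\Omega_q$. It has $O(n^{9/2})$ nonzero entries. Since $\phi_q$ is a sum of
boundedly many products of univariate functions, the Hermite recurrence gives
these entries at constant cost each.

Column $(j,x,\pm)$ of $E$ holds the monomials $(x-z_b)^\alpha$. Here $b$ runs
over the active boxes that contain $x$ and whose level is allowed
by~\eqref{eq:fastfit}, and $z_b$ is the center of $b$. There are at most $n+1$
such boxes, and they are found by sorting and binary search. Hence $E$ has
$O(Nn^7)$ nonzero entries, and $X$ or $X^T$ can be applied to a vector in
$O(Nn^7)$ operations.

\emph{Core.} Put $\beta=4^{-j}+4^{-j'}$, and let
$\Phi(x)=\operatorname{erf}(|x|/(2\sqrt\beta))/|x|$ be the potential of
$g_\beta$. By~\eqref{eq:kernel},
\[
 \langle\chi_j(\cdot-x),\chi_{j'}(\cdot-y)\rangle_{\mathrm C}
 =\sum_{i,i'<n}\frac{4^{-ji-j'i'}}{i!\,i'!}\,
 \bigl((-\Delta)^{i+i'}\Phi\bigr)(x-y).
\]
For $k\ge0$ we have
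\[
 (-\Delta)^{k+1}\Phi(x)=4\pi(-\partial_\beta)^kg_\beta(x)
 =4\pi\,k!\,\beta^{-k}\,\mathcal L_k^{(1/2)}\!\bigl(|x|^2/(4\beta)\bigr)\,g_\beta(x),
\]
where $\mathcal L_k^{(1/2)}$ is the Laguerre polynomial. By its three-term
recurrence, each of the $M^2$ entries of $\zeta$ costs $O(n^2)$ operations.

\emph{Contraction.} Formula~\eqref{eq:jkthc} requires $O(N+M)$ applications of
$X$ or $X^T$ to vectors, and $O(M^2)$ further operations. The total is
$O(N^2n^{10})$.
\end{proof}

\section{Sharpness of the Rank Bounds}\label{sec:lower}

The product of two spherical Gaussians is again a spherical Gaussian. We choose
bases in which many products are centered on small cubic grids, and we show that
these products remain linearly independent at accuracy $\eps$.

\subsection{Gaussians on a Small Grid}

\begin{lemma}[Least eigenvalue on one grid]\label{lem:grid}
Let $k\ge2$ and $0<\tau\le1/k$. The matrix $(e^{-\tau|u-v|^2})$, indexed by
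$u,v\in\{0,\dots,k-1\}^3$, has least eigenvalue at least $(c_0\tau k)^{3k}$,
where $c_0=1/1100$.
\end{lemma}

\begin{proof}
The matrix is the third Kronecker power of the positive semidefinite matrix
$G=(e^{-\tau(u-v)^2})_{0\le u,v<k}$. We have $G=FWF$, where
$F=\operatorname{diag}(e^{-\tau u^2})$ and $W=(y_u^{\,v})$ is the Vandermonde
matrix with nodes $y_u=e^{2\tau u}\in[1,e^2]$. These satisfy
$|y_u-y_v|\ge2\tau|u-v|$.

The entries of $W^{-1}$ are coefficients of Lagrange polynomials. As
in~\cite{gautschi}, they are bounded by
\[
 \max_u\prod_{v\ne u}\frac{1+y_v}{|y_u-y_v|}
 \le\max_u\frac{9^{k-1}}{(2\tau)^{k-1}\,u!\,(k-1-u)!}
 \le\frac{(9/\tau)^{k-1}}{(k-1)!}\le\Bigl(\frac{50}{\tau k}\Bigr)^k .
\]
Since $\|F^{-1}\|\le e^k$, we obtain
$\|G^{-1}\|\le ke^{2k}(50/(\tau k))^k\le(1100/(\tau k))^k$.
\end{proof}

\begin{lemma}[Separated grids in the Coulomb norm]\label{lem:gram}
Let $f_1,\dots,f_R$ be $L^2$-normalized spherical Gaussians with a common
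exponent $A$. Suppose that their centers form a disjoint union of translates of
the grid $h\{0,\dots,k-1\}^3$, where $k\ge2$ and $\tau:=Ah^2/2\le1/k$. Put
$\lambda=(c_0\tau k)^{3k}$. Suppose also that centers in different translates are
at distance at least $d/\sqrt A$, where $Re^{-d^2/2}\le\lambda/2$. Then
\[
 \Bigl\|\sum_iu_if_i\Bigr\|_{\mathrm C}^2\ge\frac{\lambda^2}{12AR}\,|u|^2
 \qquad\text{for all }u\in\R^R .
\]
\end{lemma}

\begin{proof}
Let $f=\sum_iu_if_i$. The $L^2$ inner product of two of the Gaussians, with
centers $z$ and $z'$, is $e^{-A|z-z'|^2/2}$. Lemma~\ref{lem:grid} bounds the
diagonal blocks of their Gram matrix from below by $\lambda$. The remaining part
has norm at most $Re^{-d^2/2}$. Hence $\|f\|_{L^2}^2\ge\lambda|u|^2/2$.

Also $\|\nabla f_i\|_{L^2}^2=3A$, so $\|\nabla f\|_{L^2}^2\le3AR|u|^2$. The
Cauchy--Schwarz inequality in Fourier space gives
$\|f\|_{L^2}^2\le\cn f\,\|\nabla f\|_{L^2}$. The claim follows from these three
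inequalities.
\end{proof}

\subsection{Bases of Maximal Rank}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,L_0>0$ with the following property. Let
$L\ge L_0$ and $L^3\le N\le\eps^{-1/4}$.
\begin{enumerate}
\item[(a)] Some basis of $N$ spherical Gaussians, with only two different
 exponents, has $\Rmat(\eps)\ge cN(L/\log L)^3$.
\item[(b)] Some basis of $N$ spherical Gaussians, all with exponent $1$, has
 $\Rmat(\eps)\ge cNL^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we select $R$ pairs $(p,q)$ and consider the corresponding
$R\times R$ principal submatrix of $V$. We show that its least eigenvalue exceeds
the norm of every perturbation allowed by~\eqref{eq:accuracy}. Every
approximation of accuracy $\eps$ then has rank at least $R$. We use the following
identity for normalized spherical Gaussians $\phi,\phi'$ with exponents $a,a'$
and centers $z,z'$:
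\begin{equation}\label{eq:product}
 \phi\phi'=\theta f,\qquad
 \theta=\Bigl(\frac{2aa'}{\pi A}\Bigr)^{3/4}e^{-aa'|z-z'|^2/A},\qquad A=a+a'.
\end{equation}
Here $f$ is the normalized Gaussian with exponent $A$ and center $(az+a'z')/A$.
The basis will consist of as many translates of one \emph{cell} as $N$ permits,
completed by arbitrary further Gaussians with exponent $1$.

(a) Let $k=\lfloor L/(80\log L)\rfloor$ and $a=k^4$. A cell has two Gaussians at
each point of $k^{-1}\{0,\dots,k-1\}^3$: a narrow one with exponent $a$ and a
wide one with exponent $1$. Translate the cell by multiples of $(2,0,0)$, and
select all pairs of a narrow and a wide function in the same cell. Since
$N\ge2k^3$,
\[
 Nk^3/4\le R=\lfloor N/(2k^3)\rfloor\,k^6\le Nk^3 .
\]

In~\eqref{eq:product} we have $A=k^4+1$, and $\theta$ is bounded below by an
absolute constant. For a fixed narrow function, the centers of the products form
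a grid with $k^3$ points and spacing $h=1/(kA)$. Thus $\tau=1/(2k^2A)$, and
$\lambda\ge k^{-18k}$ for large $L$. Two grids in the same cell are at distance at
least $(a/k-1)/A\ge1/(2k)$, and grids in different cells are farther apart. So we
may take $d=k/2$. The condition $Re^{-k^2/8}\le\lambda/2$ holds for large $L$,
because $R\le e^{L/4}k^3$ and $k^2/L\to\infty$.

By Lemma~\ref{lem:gram}, the submatrix has least eigenvalue at least
$k^{-37k}/R$ for large $L$. Its entries may be perturbed by at most
$\eps a^{1/4}=\eps k$, so a perturbation has norm at most $R\eps k$. Finally,
\[
 R^2\eps k\le\eps^{1/2}k^7<k^{-37k},
\]
since $(37k+7)\log k\le38k\log L<L/2$.

(b) Let $b=\lfloor\gamma\sqrt L\rfloor$ and $k=b^2$, where $\gamma\in(0,1/2)$ is
a small absolute constant. A cell has $b^3$ Gaussians at the points of
$\{0,\dots,b-1\}^3$, and $b^3$ more at the points of
$b^{-1}\{\frac12,\frac32,\dots,b-\frac12\}^3$. Translate the cell by multiples of
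$(2L,0,0)$, and select all pairs with one function from each of these two sets in
the same cell. Then $Nb^3/4\le R\le Nb^3$.

Now $A=2$ and $\theta\ge ce^{-3k/2}$. The midpoints of the selected pairs in one
cell are distinct and form a grid with $k^3$ points and spacing $h=1/(2b)$. Thus
$\tau=1/(4k)$ and $\lambda=(c_0/4)^{3k}$. We may take $d=L$, and the separation
condition holds for large $L$.

By Lemma~\ref{lem:gram}, the least eigenvalue is at least $e^{-C_2k}/R$, with
$C_2$ absolute. A perturbation has norm at most $R\eps$. Choose $\gamma$ so that
$C_2\gamma^2\le1/4$. Then $R^2\eps\le\eps^{1/2}L^3<e^{-C_2k}$ for large $L$.
\end{proof}

In the stated range, Theorems~\ref{thm:rank} and~\ref{thm:lower} show that the
largest values of $\Rmat$ and $\Rthc$ over all Gaussian bases have the same order,
namely $N(L/\log L)^3$. In the worst case, the additional structure of THC
therefore costs only a constant factor in rank.

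\section{Conclusions and Future Work}\label{sec:conclusions}

We have shown that the electron repulsion integrals of any Gaussian basis of
bounded angular momentum have nearly linear THC rank, and we have found the exact
worst-case order of that rank. The bounds do not depend on the geometry of the
molecule, the range of the exponents, or the number of functions per atom. They
explain the observed behavior of pivoted Cholesky decomposition, and they lead to
a nearly quadratic algorithm for exact exchange with a dense density matrix.

Several questions remain. Corollary~\ref{cor:orth} establishes the rank
hypothesis of~\cite{lee} in terms of the number of underlying Gaussians, with a
polylogarithmic dependence on the conditioning of the overlap matrix. It gives no
bound in terms of the size of a smaller active space. It also does not bound the
$1$-norm of the THC coefficients, which governs how often a block encoding must
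be repeated. Our constants depend on the angular momentum $\ell$, and we have not
tracked this dependence. Finally, Theorem~\ref{thm:fock} is a statement about
real arithmetic. We have not analyzed rounding errors or implemented the
algorithm, and the power $L^{10}$ would have to be reduced considerably for
practical use.

\begin{thebibliography}{99}\small

\bibitem{beebe} N.~H.~F. Beebe and J.~Linderberg. Simplifications in the
generation and transformation of two-electron integrals in molecular
calculations. \emph{Int. J. Quantum Chem.} 12 (1977), 683--705.

\bibitem{dpw} R.~DeVore, G.~Petrova and P.~Wojtaszczyk. Greedy algorithms for
reduced bases in Banach spaces. \emph{Constr. Approx.} 37 (2013), 455--466.

\bibitem{friesner} R.~A. Friesner. Solution of self-consistent field electronic
structure equations by a pseudospectral method. \emph{Chem. Phys. Lett.} 116
(1985), 39--43.

\bibitem{gautschi} W.~Gautschi. On inverses of Vandermonde and confluent
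Vandermonde matrices. \emph{Numer. Math.} 4 (1962), 117--123.

\bibitem{fgt} L.~Greengard and J.~Strain. The fast Gauss transform.
\emph{SIAM J. Sci. Stat. Comput.} 12 (1991), 79--94.

\bibitem{haser} M.~H\"aser and R.~Ahlrichs. Improvements on the direct SCF
method. \emph{J. Comput. Chem.} 10 (1989), 104--111.

\bibitem{hohenstein} E.~G. Hohenstein, R.~M. Parrish and T.~J. Mart\'inez. Tensor
hypercontraction density fitting. I. \emph{J. Chem. Phys.} 137 (2012), 044103.

\bibitem{lee} J.~Lee, D.~W. Berry, C.~Gidney, W.~J. Huggins, J.~R. McClean,
N.~Wiebe and R.~Babbush. Even more efficient quantum computations of chemistry
through tensor hypercontraction. \emph{PRX Quantum} 2 (2021), 030305.
arXiv:2011.03494.

\bibitem{liebloss} E.~H. Lieb and M.~Loss. \emph{Analysis}, second edition.
American Mathematical Society, 2001.

\bibitem{lss} J.~Lu, C.~D. Sogge and S.~Steinerberger. Approximating pointwise
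products of Laplacian eigenfunctions. arXiv:1811.10447.

\bibitem{lustein} J.~Lu and S.~Steinerberger. On pointwise products of elliptic
eigenfunctions. arXiv:1810.01024.

\bibitem{luying} J.~Lu and L.~Ying. Compression of the electron repulsion
integral tensor in tensor hypercontraction format with cubic scaling cost.
\emph{J. Comput. Phys.} 302 (2015), 329--335. arXiv:1410.7757.

\bibitem{mazya} V.~Maz'ya and G.~Schmidt. \emph{Approximate Approximations}.
American Mathematical Society, 2007.

\bibitem{link} C.~Ochsenfeld, C.~A. White and M.~Head-Gordon. Linear and
sublinear scaling formation of Hartree--Fock-type exchange matrices.
\emph{J. Chem. Phys.} 109 (1998), 1663--1669.

\bibitem{oszmian} A.~Oszmian and M.~Lesiuk. On the effective rank of canonical
polyadic decomposition of electron repulsion integrals. arXiv:2605.14608.

\bibitem{parrish} R.~M. Parrish, E.~G. Hohenstein, N.~F. Schunck, C.~D. Sherrill
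and T.~J. Mart\'inez. Exact tensor hypercontraction. \emph{Phys. Rev. Lett.} 111
(2013), 132505.

\bibitem{peng} B.~Peng and K.~Kowalski. Highly efficient and scalable compound
decomposition of two-electron integral tensor and its application in coupled
cluster calculations. \emph{J. Chem. Theory Comput.} 13 (2017), 4179--4192.

\bibitem{smyser} K.~E. Smyser, A.~White and S.~Sharma. Use of multigrids to
reduce the cost of performing interpolative separable density fitting.
\emph{J. Phys. Chem. A} 128 (2024).

\bibitem{strain} J.~Strain. The fast Gauss transform with variable scales.
\emph{SIAM J. Sci. Stat. Comput.} 12 (1991), 1131--1139.

\bibitem{quickstep} J.~VandeVondele, M.~Krack, F.~Mohamed, M.~Parrinello,
T.~Chassaing and J.~Hutter. Quickstep: fast and accurate density functional
calculations using a mixed Gaussian and plane waves approach.
\emph{Comput. Phys. Commun.} 167 (2005), 103--128.

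\bibitem{wala} M.~Wala and A.~Kl\"ockner. A fast algorithm with error bounds for
Quadrature by Expansion. \emph{J. Comput. Phys.} 374 (2018), 135--162.

\bibitem{white} C.~A. White, B.~G. Johnson, P.~M.~W. Gill and M.~Head-Gordon. The
continuous fast multipole method. \emph{Chem. Phys. Lett.} 230 (1994), 8--16.

\bibitem{whitten} J.~L. Whitten. Coulombic potential energy integrals and
approximations. \emph{J. Chem. Phys.} 58 (1973), 4496--4501.

\bibitem{zhu} H.~Zhu, C.-N. Yeh, M.~A. Morales, L.~Greengard, S.~Jiang and
J.~Kaye. Interpolative separable density fitting on adaptive real space grids.
Preprint, 2025.

\end{thebibliography}
\end{document}
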